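\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\cong}{\simeq}

\begin{document}
\title{Stability conditions via line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Huybrechts, a stability condition in the distinguished
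component for a complex projective K3 surface can be recovered from its
stability function and its stable spherical objects with their phases.
We give a short proof that involves neither wall-crossing nor semirigid
objects. It only tests the stable factors of the powers of one ample
line bundle, and only one of the two stability conditions to be compared
has to lie in the distinguished component.
\end{abstract}

\maketitle

Let $X$ be a complex projective K3 surface. The \emph{spherical} objects
of its bounded derived category $\Db(X)$ are the complexes $A$ with
$$\Ext^0(A,A)\cong\Ext^2(A,A)\cong\CC\quad\text{and}\quad
\Ext^i(A,A)=0\ \text{ for }i\ne0,2.$$
Every line bundle on $X$ is of this kind.

In \cite{BK3} Bridgeland describes a connected component $\Sigma$ of the
space $\Stab(X)$ of locally finite numerical stability conditions on
$\Db(X)$. Huybrechts \cite{Huy} showed that two points of $\Sigma$ with
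the same stability function can always be told apart by a spherical
object. His theorem has since been applied by Savelyeva \cite{Sav} to
the center of $\Aut(\Db(X))$, and by Kikuta, Koseki and Ouchi \cite{KKO}
to the masses of spherical objects. We know of no proof in the
literature other than the original one.

\medskip

This note gives a simpler proof, which also yields a little more.

\begin{thm}\label{thm:main}
Let $\sigma=(\kp,Z)\in\Sigma$ and $\sigma'=(\kp',Z')\in\Stab(X)$ satisfy
$Z=Z'$. Then the following four statements are equivalent.

{\rm i)} $\sigma=\sigma'$.

{\rm ii)} In each phase, $\sigma$ and $\sigma'$ have the same stable
spherical objects.

{\rm iii)} In each phase, $\sigma$ and $\sigma'$ have the same
semistable spherical objects.

{\rm iv)} Every $\sigma'$-stable spherical object is $\sigma$-semistable
of the same phase.
\end{thm}

For $\sigma'\in\Sigma$ the equivalence of i), ii) and iii) is
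\cite[Thm.\ 0.1, Thm.\ 3.1]{Huy}.

The proof in \cite{Huy} revolves around the point sheaves $k(x)$. When
these are $\sigma$-stable, they are shown to be $\sigma'$-stable. This
takes two vanishing lemmas for tilted hearts and three cases, according
to the position of a semirigid object among the $\sigma'$-stable factors
of $k(x)$. In general one can only arrange for the $k(x)$ to be
$\sigma$-semistable, and most of the work goes into this boundary case.
Both stability conditions are deformed along paths, the hypothesis is
carried along by means of chamber structures and an induction over
$(-2)$-classes, and the three cases are treated a second time.

We keep Huybrechts' idea of testing objects against the stable factors
of the line bundles $\ko(n)$, but we never decompose $k(x)$. Instead we
bound the distance between the two t-structures. If the point sheaves
are $\sigma$-semistable of phase one, then all line bundles have phases
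in $[-1,1]$. This leads in a few lines to
$$\kp'(\leq0)\subset\kp(\leq1)\quad\text{and, dually,}\quad
\kp'(\geq0)\subset\kp(\geq-1),$$
and for formal reasons these inclusions together with $Z=Z'$ force
$\sigma=\sigma'$. Stability of the point sheaves is never needed, so the
boundary is not a separate case.

Two facts about K3 surfaces are used, and both enter \cite{Huy} as well.
One is Bridgeland's result that an autoequivalence makes the point
sheaves semistable. The other is the consequence of Mukai's lemma that
spherical objects have spherical stable factors, for which we include
the proof.

\medskip

The note is arranged as follows. Section \ref{sect:General} fixes the
notation and proves the formal comparison (Lemma \ref{lem:compare}) and
the bound for line bundles (Lemma \ref{lem:points}). Section
\ref{sect:Spherical} recalls Mukai's argument. In Section
\ref{sect:Main} we prove a uniqueness statement that holds on every
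smooth projective surface and deduce Theorem \ref{thm:main} from it.


\section{Generalities on stability conditions}\label{sect:General}

In this section $X$ is any smooth complex projective surface, unless
stated otherwise.

\subsection{}\label{subsect:basics}
We follow \cite{BSt} and write a stability condition on $\Db(X)$ as
$\sigma=(\kp,Z)$, with slicing $\kp$ and stability function $Z$. All
stability conditions are assumed locally finite. So the abelian category
$\kp(\phi)$ of semistable objects of phase $\phi$ has finite length, and
its simple objects are the stable ones. The \emph{stable factors} of an
object $E$ are the Jordan--H\"older factors of its Harder--Narasimhan
factors, and $E$ is an iterated extension of them. If there is a
non-zero morphism $A\to E$ between stable objects with
$\phi(A)\geq\phi(E)$, then the phases are equal and $A\cong E$.

For an interval $I$, the category $\kp(I)$ consists of the objects all
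of whose Harder--Narasimhan factors have phase in $I$. It is closed
under extensions. We abbreviate $\kp(\leq a)$, $\kp(a,b]$, and so on.
With orthogonals taken with respect to $\Hom$, one has
\begin{equation}\label{eqn:orth}
\kp(\leq a)=\kp(>a)^\perp,\qquad \kp(>a)={}^\perp\kp(\leq a),\qquad
\kp(<a)=\kp(\geq a)^\perp.
\end{equation}
Finally, $\sigma$ is determined by $Z$ and the heart $\kp(0,1]$, see
\cite[Prop.\ 5.3]{BSt}.

\subsection{}
Two stability conditions with the same stability function coincide if
their slicings are at distance less than one \cite[Lem.\ 6.4]{BSt}, and
distance one may be allowed \cite[Sect.\ 4]{FLZ}. We need a variant in
which the slicings are compared only at integral phases. The truncation
argument is modeled on Bridgeland's.

\begin{lem}\label{lem:compare}
Let $\sigma=(\kp,Z)$ and $\sigma'=(\kp',Z)$ be stability conditions with
the same stability function. If
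$${\rm(a)}\ \ \kp'(\leq0)\subset\kp(\leq1)\qquad\text{and}\qquad
{\rm(b)}\ \ \kp'(\geq0)\subset\kp(\geq-1),$$
then $\sigma=\sigma'$.
\end{lem}

\begin{proof}
Let $E\in\kp(\leq0)$. Cutting its Harder--Narasimhan filtration for
$\sigma'$ at phase zero gives an exact triangle
$$C[-1]\to B\to E\to C\quad\text{with}\quad
B\in\kp'(>0),\ C\in\kp'(\leq0).$$
By (a) we have $C[-1]\in\kp(\leq0)$, and therefore $B\in\kp(\leq0)$. We
claim that $B=0$.

Assume first that $E\in\kp(<0)$. Taking orthogonals in (b) and shifting
gives $\kp(<0)\subset\kp'(<1)$. So the $\sigma'$-phases of $B$ lie in
the open interval $(0,1)$, and ${\rm Im}\,Z(B)>0$ unless $B=0$. But (b)
also shows $B\in\kp[-1,0]$, whence ${\rm Im}\,Z(B)\leq0$. Thus $B=0$.
This proves $\kp(<0)\subset\kp'(\leq0)$. As $\kp(\leq0)\subset\kp(<1)$,
we obtain in particular
$${\rm(a')}\ \ \kp(\leq0)\subset\kp'(\leq1).$$

Now let $E\in\kp(\leq0)$ be arbitrary. Then $B\in\kp'(0,1]$ by (a$'$).
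Taking orthogonals in (a$'$) and shifting gives
$\kp'(>0)\subset\kp(>-1)$, so that also $B\in\kp(-1,0]$. If $B$ were
non-zero, $Z(B)$ would be a non-zero number with an argument in
$(0,\pi]$ and an argument in $(-\pi,0]$. Hence $B=0$, and
$\kp(\leq0)\subset\kp'(\leq0)$.

This last inclusion was derived from (a) and (a$'$) alone, and these two
conditions are interchanged when $\sigma$ and $\sigma'$ are. Therefore
$\kp(\leq0)=\kp'(\leq0)$. By (\ref{eqn:orth}) the two hearts agree, and
so $\sigma=\sigma'$.
\end{proof}

\subsection{}\label{subsect:dual}
The derived dual $E^\vee:=R\kh om(E,\ko_X)$ is an exact anti-equivalence
of $\Db(X)$ with $E^{\vee\vee}\cong E$. As usual (cf.\
\cite[Sect.\ 2]{BM}), it transports $\sigma$ to a stability condition
$\sigma^\vee=(\kp^\vee,Z^\vee)$, where
$$\kp^\vee(\phi):=\{E\mid E^\vee\in\kp(-\phi)\}\quad\text{and}\quad
Z^\vee(E):=\overline{Z(E^\vee)}.$$
The $\sigma^\vee$-stable factors of $E^\vee$ are the duals of the
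$\sigma$-stable factors of $E$, with opposite phases. On a surface
$k(x)^\vee\cong k(x)[-2]$, and hence
\begin{equation}\label{eqn:dualpoint}
k(x)\in\kp(1)\quad\Longrightarrow\quad k(x)\in\kp^\vee(1).
\end{equation}

The next lemma is obtained as in \cite[Lem.\ 10.1]{BK3}, except that
the point sheaves need not be stable. We write $\kh^j(E)$ for the
cohomology sheaves of a complex $E$.

\begin{lem}\label{lem:points}
Assume that $k(x)\in\kp(1)$ for all closed points $x\in X$.

{\rm i)} If $\kh^j(E)=0$ for all $j<0$, then $E\in\kp(\leq1)$.

{\rm ii)} Every line bundle $L$ lies in $\kp[-1,1]$.
\end{lem}

\begin{proof}
Let $0\ne F\in\kp(>1)$ and let $j$ be maximal with $\kh^j(F)\ne0$. A
surjection $\kh^j(F)\to k(x)$ induces a non-zero morphism from $F$ to
$k(x)[-j]\in\kp(1-j)$, and so $j<0$. Thus $F$ is concentrated in
negative degrees, and $\Hom(F,E)=0$ for $E$ as in i). Now i) follows
from (\ref{eqn:orth}).

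In particular, $L\in\kp(\leq1)$. By (\ref{eqn:dualpoint}) we may also
apply i) to $\sigma^\vee$ and the line bundle $L^\vee$. This gives
$L^\vee\in\kp^\vee(\leq1)$, which means $L\in\kp(\geq-1)$.
\end{proof}

\subsection{}
For a K3 surface $X$, let $U(X)\subset\Sigma$ be the open set of
stability conditions for which the point sheaves are all stable and of
one phase. The only property of $\Sigma$ that we use is the following,
see \cite[Sect.\ 1.2 and 13]{BK3}.

\begin{prop}\label{prop:Bridgeland} {\bf (Bridgeland)}
The $\Aut(\Db(X))$-orbit of every $\sigma\in\Sigma$ meets the closure of
$U(X)$.\qed
\end{prop}

The largest and the smallest phase of a fixed object are continuous
functions on $\Stab(X)$, see \cite[Sect.\ 2]{BK3}. So at any point of
the closure of $U(X)$ the sheaves $k(x)$ are all semistable and of one
phase.


\section{Stable factors of spherical objects}\label{sect:Spherical}

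Here $X$ is a K3 surface, and $E\in\Db(X)$ is called \emph{rigid} if
$\Ext^1(E,E)=0$. Nothing in this section is new. The argument originates
in \cite[Cor.\ 2.8]{Mu}, and for complexes it is given in
\cite[Lem.\ 2.7, Prop.\ 2.9]{HMS} and \cite[Lem.\ 2.5, 2.6]{BB}. We
reproduce the rigid case, which is all we need.

\begin{lem}\label{lem:Mukai} {\bf (Mukai)}
Let $A\xrightarrow{\,i\,}E\xrightarrow{\,p\,}B\xrightarrow{\,e\,}A[1]$
be an exact triangle with $\Hom(A,B)=0$. If $E$ is rigid, then so are
$A$ and $B$.
\end{lem}

\begin{proof}
By Serre duality $\Hom(B[-1],A[1])=0$, so any $\alpha\colon A\to A[1]$
can be written as $\alpha=f\circ i$ with $f\colon E\to A[1]$. Rigidity
of $E$ gives $i[1]\circ f=0$, and hence $f=e\circ g$ for some
$g\colon E\to B$. Since $g\circ i\in\Hom(A,B)=0$, we find $\alpha=0$.
The same argument for the triangle $B^\vee\to E^\vee\to A^\vee$ shows
that $B^\vee$, and thus $B$, is rigid.
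\end{proof}

\begin{prop}\label{prop:factors}
For any stability condition on $\Db(X)$, the stable factors of a rigid
object $E\ne0$ are spherical.
\end{prop}

\begin{proof}
We use induction on the number $m$ of stable factors. If $E$ is not
semistable, let $A\to E$ be its first Harder--Narasimhan factor. If
$E\in\kp(\phi)$, choose a simple subobject $S\subset E$ in $\kp(\phi)$
and let $A\subset E$ be maximal among the subobjects whose stable
factors are all isomorphic to $S$. In both cases the cone $B$ of
$A\to E$ satisfies $\Hom(A,B)=0$, and the stable factors of $E$ are
those of $A$ together with those of $B$. If $B\ne0$, we conclude by
Lemma \ref{lem:Mukai} and induction.

If $B=0$, then $E$ is semistable and its $m$ stable factors are all
isomorphic to $S$. By semistability and Serre duality, $\Ext^i(E,E)$ and
$\Ext^i(S,S)$ vanish for $i\notin\{0,1,2\}$. Moreover $\End(S)=\CC$, and
so
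$$m^2\bigl(2-\dim\Ext^1(S,S)\bigr)=m^2\chi(S,S)=\chi(E,E)
=2\dim\End(E)>0.$$
Since the Mukai lattice is even, $\chi(S,S)$ is even. Hence
$\Ext^1(S,S)=0$ and $S$ is spherical.
\end{proof}


\section{Stability conditions via line bundles}\label{sect:Main}

Theorem \ref{thm:main} will be deduced from a statement in which
spherical objects do not appear.

\begin{thm}\label{thm:surface}
Let $X$ be a smooth complex projective surface with an ample line bundle
$\ko(1)$. Let $\sigma=(\kp,Z)$ and $\sigma'=(\kp',Z)$ be stability
conditions on $\Db(X)$ with the same stability function, such that:

{\rm 1)} All point sheaves $k(x)$ are $\sigma$-semistable of phase one.

{\rm 2)} For all $n\in\ZZ$, every $\sigma'$-stable factor of $\ko(n)$ is
$\sigma$-semistable of the same phase.

\noindent Then $\sigma=\sigma'$.
\end{thm}

\subsection{}\label{subsect:pf}
To prove Theorem \ref{thm:surface} we verify the two inclusions in Lemma
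\ref{lem:compare}. By 2), the Harder--Narasimhan filtration of $\ko(n)$
for $\sigma'$ is also its Harder--Narasimhan filtration for $\sigma$.
Therefore Lemma \ref{lem:points}, ii) gives
\begin{equation}\label{eqn:lb}
\ko(n)\in\kp'[-1,1]\quad\text{for all }n\in\ZZ.
\end{equation}

For (a) it is enough to show that every $\sigma'$-stable object $E$ of
phase $\phi'(E)\leq0$ lies in $\kp(\leq1)$. Let $j$ be minimal with
$\kh^j(E)\ne0$. If $j\geq0$, the assertion is Lemma \ref{lem:points},
i).

So let $j\leq-1$. By ampleness there is a non-zero morphism
$\ko(n)\to\kh^j(E)$ for some $n$, and the composition
$$\ko(n)[-j]\to\kh^j(E)[-j]\to E$$
is non-zero, as it is non-zero on $\kh^j$. Hence $\Hom(A,E)\ne0$ for
some $\sigma'$-stable factor $A$ of $\ko(n)[-j]$. By (\ref{eqn:lb}),
$$\phi'(A)\geq-1-j\geq0\geq\phi'(E).$$
Since $A$ and $E$ are both $\sigma'$-stable, they are isomorphic and of
phase zero. Then 2) shows $E\cong A\in\kp(0)\subset\kp(\leq1)$. This
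proves (a).

The pair $\sigma^\vee,{\sigma'}^\vee$ again satisfies 1), by
(\ref{eqn:dualpoint}), and it satisfies 2), because
$\ko(n)^\vee\cong\ko(-n)$. So (a) holds for this pair too, i.e.\
${\kp'}^\vee(\leq0)\subset\kp^\vee(\leq1)$. Dualizing gives
$\kp'(\geq0)\subset\kp(\geq-1)$, which is (b). Lemma \ref{lem:compare}
now yields $\sigma=\sigma'$.\qed

\subsection{}
We can now prove Theorem \ref{thm:main}. Obviously, i) implies ii) and
iii), and each of these implies iv).

Assume iv). The conditions i), iv) and $Z=Z'$ are unaffected if one
autoequivalence is applied to both $\sigma$ and $\sigma'$. The same
holds for a rotation $(\kp,Z)\mapsto(\kp(\,\cdot+t),e^{-i\pi t}Z)$ with
$t\in\RR$. By Proposition \ref{prop:Bridgeland} and the comment
following it, we may therefore assume that all point sheaves are
$\sigma$-semistable of phase one. The line bundles $\ko(n)$ are rigid,
as $H^1(X,\ko_X)=0$. Their $\sigma'$-stable factors are thus spherical
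by Proposition \ref{prop:factors}, and by iv) they are
$\sigma$-semistable of the same phase. Theorem \ref{thm:surface} applies
and gives $\sigma=\sigma'$.\qed

\begin{remark}
i) The original argument needs $\sigma'\in\Sigma$, or at least that the
point sheaves have bounded mass with respect to $\sigma'$ (see the
comment after \cite[Thm.\ 3.1]{Huy}). This assumption serves to control
walls near $\sigma'$. It can be dropped here because $\sigma'$ is never
deformed.

ii) The proof works for every $\sigma$ whose $\Aut(\Db(X))$-orbit meets
$\Sigma$. According to a recent preprint of Ouchi
\cite[Thm.\ 1.3]{Ou}, this includes all numerical stability conditions
on $\Db(X)$ with the support property. Nothing above depends on that
result.
\end{remark}


\end{document}
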